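\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Hamiltonian circle orbifolds of dimension four are K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact connected symplectic orbifold of dimension four with a nontrivial Hamiltonian circle action. No restriction is placed on its singularities.

We prove that $M$ has an invariant complex structure compatible with the symplectic form. It can be chosen invariant under any compact group of symplectomorphisms whose identity component is the circle.
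\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the following result.

\begin{theorem*}
Every compact connected four-dimensional symplectic orbifold with a nontrivial Hamiltonian circle action has an invariant K\"ahler structure.
\end{theorem*}

For \emph{manifolds} this is due to Karshon \cite{K}. She deduced it from her classification, which builds on work of Audin \cite{Au} and of Ahara and Hattori \cite{AH}.

For orbifolds the earlier results need extra hypotheses. Lerman and Tolman \cite{LT} treat actions that extend to a two-torus. Nozawa \cite{N} shows that closed K-contact five-manifolds of rank two are Sasakian; the orbifolds that arise as their quotients have cyclic structure groups. The closest work is that of Godinho, Mwakyoma-Oliveira and Sepe \cite{GMS}. They carry Karshon's classification, and her description by blow-ups of minimal models, over to orbifolds whose singular points are isolated and cyclic. To our knowledge the general case has remained open. All of these hypotheses fail in simple examples:

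\begin{example}
Let $\Gamma\subset U(2)$ be a finite nonabelian group, acting on $\CP^2\supset\C^2$. Scalar multiplication on $\C^2$ gives a Hamiltonian circle action on $\CP^2/\Gamma$. The minimum of the moment map is a point with structure group $\Gamma$. The reduced spaces are spheres with three cone points, so the action does not extend to a two-torus. If $\Gamma$ contains a reflection, the singular points are not isolated.
\end{example}

We now fix our terminology. Orbifolds are effective, and a tensor on an orbifold is a compatible family of invariant tensors on its uniformizing charts. A complex structure $J$ is always integrable. It is \emph{compatible} with $\omega$ if $\omega(\cdot,J\cdot)$ is a Riemannian metric.

The circle $S^1=\R/\Z$ acts with generator $\xi$, and the moment map $H$ satisfies $\iota_\xi\omega=-dH$. For a regular value $t\in H(M)$ we write
\[
P_t=H^{-1}(t),\qquad \Sigma_t=P_t/S^1 .
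\]
The reduced space $\Sigma_t$ is oriented by the reduced symplectic form.

The full statement is as follows.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a compact connected symplectic orbifold of dimension four. Let $G$ be a one-dimensional compact Lie group that acts effectively and preserves $\omega$, and suppose that its identity component $S^1$ has a moment map. Then $M$ has a $G$-invariant complex structure compatible with $\omega$, and the underlying complex space is a projective surface.

Suppose that $G=S^1$, that $t$ is a regular value, and that $j$ is any positively oriented complex structure on $\Sigma_t$. Then we may arrange that the K\"ahler quotient at $t$ is biholomorphic to $(\Sigma_t,j)$.
\end{theorem}

\begin{corollary}
A finite group of symplectomorphisms of a compact connected symplectic four-orbifold that normalizes a nontrivial Hamiltonian circle action preserves a compatible complex structure.
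\end{corollary}

\begin{remark}
The Hamiltonian hypothesis is needed, since the Kodaira--Thurston manifold has symplectic circle actions. In dimension six there are Hamiltonian torus manifolds with no invariant K\"ahler structure \cite{T}. The theorem says nothing about finite groups that normalize no circle.
\end{remark}

The proof uses no classification. We first build a complex structure that is positive for $\omega$ along the complexified orbits. We then show that $[\omega]$ is a K\"ahler class, and finish with Moser's method. Relaxing compatibility to positivity along orbits is an idea of Tolman and Watts \cite{TW}. The interpolation in the last step is the one Karshon and Tolman use for complexity one spaces \cite{KT}. The surfaces we obtain are the $\C^*$-surfaces studied by Orlik and Wagreich \cite{OW}, although we do not need their structure theory.

\section{Local normal forms}

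Here we collect the local facts that we need and split Theorem~\ref{main} into two propositions. Normalize $H$ to have mean zero. Then $g^*H=\pm H$ for $g\in G$, according as $g$ centralizes or inverts the circle.

The first lemma combines the equivariant Darboux theorem with Morse theory on orbifolds. Both are due to Lerman and Tolman \cite[Sections 3--5]{LT}.

\begin{lemma}\label{normal}
Every fixed point $p$ of $S^1$ has a uniformizing chart that is a ball in $\C^2$, on which $\omega$ is standard and
\[
H=H(p)+\tfrac12\bigl(a_1|z_1|^2+a_2|z_2|^2\bigr).
\]
The extension of the stabilizer $G_p$ by the structure group of $p$ acts unitarily on this chart. The sets where $H$ attains its minimum and its maximum are connected, and $H$ has no other local extrema.
\end{lemma}

Thus the minimum and the maximum are each a point or a surface. Every other fixed point is an isolated \emph{saddle}, with $a_1>0>a_2$. We fix such a chart at each isolated fixed point, and call its complex structure $i$ \emph{standard}.

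\begin{lemma}\label{reduced}
For a regular value $t$, the map $P_t\to\Sigma_t$ is a principal circle orbibundle over a closed effective two-orbifold. If the maximum of $H$ is a point and $t$ is close to $\max H$, then $\Sigma_t$ is a sphere with at most three cone points.
\end{lemma}

\begin{proof}
Let $x\in P_t$. The extension of the stabilizer of $x$ in $S^1$ by the structure group of $x$ is finite, and it acts faithfully on the uniformizing tangent space. It fixes $\xi$ and the gradient of $H$ for an invariant metric. So it acts faithfully, by rotations, on the orthogonal plane, which is a slice for $\Sigma_t$.

Now use the chart at the maximum. The structure group $\Gamma$ commutes with the flow of $\xi$. If $a_1\ne a_2$, then $\Gamma$ is diagonal, and $\Sigma_t$ is a sphere whose cone points can come only from the two axes. If $a_1=a_2$, then $\Sigma_t$ is the quotient of $\CP^1$ by a finite group of rotations.
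\end{proof}

\begin{definition}
Let $J$ be an $S^1$-invariant complex structure on $M$, and put $Y=-J\xi$. We call $J$ \emph{adapted} if
\begin{enumerate}
\item $dH(Y)>0$ away from the fixed set;
\item $J$ induces the symplectic orientation;
\item $J$ is compatible with $\omega$ near every isolated fixed point.
\end{enumerate}
\end{definition}

Note that $dH(Y)=\omega(Y,JY)$. An adapted structure induces a complex structure on each regular $\Sigma_t$, because the pullback of $T\Sigma_t$ to $P_t$ is $TM/\langle Y,\xi\rangle$.

Theorem~\ref{main} follows at once from the next two statements.

\begin{proposition}\label{exist}
There is a $G$-invariant adapted complex structure on $M$. If $G=S^1$, the structure that it induces on one regular reduced space can be prescribed.
\end{proposition}

\begin{proposition}\label{straighten}
Let $J$ be a $G$-invariant adapted complex structure. Then the underlying complex space is projective, and there is a $G$-equivariant diffeomorphism $\Psi$ of $M$ such that $\Psi^*J$ is compatible with $\omega$. At each regular value $t$, the resulting K\"ahler quotient is biholomorphic to $\Sigma_t$ with the structure induced by $J$.
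\end{proposition}

\section{Regular levels}

In this section we describe invariant complex structures by data on one level set. We then determine how these data can change between two critical values.

For each fixed surface $F$, use the exponential map of an invariant metric to identify a neighborhood of $F$ with a neighborhood of the zero section of its normal orbibundle. Give the normal orbibundle an invariant complex structure $i$ compatible with $\omega$. This yields charts $D\times\C$, defined near $D\times\{0\}$, in which the flow of $\xi$ is $(\zeta,z)\mapsto(\zeta,e^{ias}z)$ with $a\neq0$.

Call an $S^1$-invariant vector field $Y$ \emph{gradient-like} if $dH(Y)>0$ away from the fixed set and $Y=-i\xi$ near the fixed set. Such fields exist, by a partition of unity. The flow of $Y$ identifies the union of the trajectories through a regular level $P_t$ with $P_t\times\R$. We write $\tau$ for the second coordinate, so that $Y=\partial_\tau$.

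A \emph{level datum} on $P_t$ is a pair $(\theta,j)$, where $\theta$ is a connection form on $P_t$ and $j$ is a positively oriented complex structure on $\Sigma_t$.

\begin{lemma}\label{data}
Level data on $P_t$ correspond bijectively to complex structures $J$ on $P_t\times\R$ that are invariant under the flows of $\xi$ and $Y$, satisfy $JY=\xi$, and induce the symplectic orientation.
\end{lemma}

\begin{proof}
Given $J$, the plane field $TP_t\cap J(TP_t)$ is invariant and does not contain $\xi$. It is therefore the kernel of a connection form $\theta$, and $J$ restricts to a complex structure $j$ on it.

Conversely, given $(\theta,j)$, declare the $(1,0)$-forms to be spanned by $d\tau+i\theta$ and the $(1,0)$-forms of $\Sigma_t$. The form $d\theta$ comes from a Riemann surface, so it has type $(1,1)$. Hence the structure is integrable. The two constructions are inverse to each other.
\end{proof}

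Consider the maps
\[
\Phi(x,\tau)=\bigl(\psi(x),\tau+f(x)\bigr),
\]
where $f$ is an invariant function on $P_t$, and $\psi$ is a diffeomorphism that is isotopic to the identity through equivariant ones. These maps form a group. We call two level data \emph{equivalent} if their complex structures are related by some $\Phi$.

Let $\bar\psi$ be the map that $\psi$ induces on $\Sigma_t$, and put $d^c=i(\bar\partial-\partial)$. Since $df+i\,d^cf=2\partial f$, we have
\begin{equation}\label{gauge}
\Phi^*(\theta,j)=\bigl(\psi^*\theta-d^cf,\ \bar\psi^*j\bigr),
\end{equation}
where $d^c$ is taken with respect to $\bar\psi^*j$. In particular, a constant $f$ has no effect.

If $[t,t']$ contains no critical value, the same trajectories meet $P_t$ and $P_{t'}$. By Lemma~\ref{data}, $Y$ then \emph{transports} a level datum on $P_t$ to one on $P_{t'}$.

\begin{lemma}\label{steer}
Suppose that $[t,t']$ contains no critical value. Let $\mathcal D$ be a level datum on $P_t$, and let $\mathcal D'$ be equivalent to its transport to $P_{t'}$. Then $Y$ can be changed on a compact subset of $H^{-1}(t,t')$ to a gradient-like field that transports $\mathcal D$ to $\mathcal D'$.
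\end{lemma}

\begin{proof}
Use the trajectories to write $H^{-1}[t,t']=P_t\times[t,t']$, with second coordinate $u=H$. Then $Y=h\,\partial_u$ with $h>0$. Transport is push-forward by $(x,\tau)\mapsto(x,\tau-T(x))$, where $T(x)=\int du/h$ is the passage time.

Given $\psi$, choose an equivariant isotopy from the identity to $\psi$, parametrized by $u$ and stationary near both ends. Let $V_u$ generate it, and replace $Y$ by $h'(\partial_u+V_u)$, where $h'>0$ is invariant and equals $h$ near both ends. The trajectory from $x$ now arrives at $\psi(x)$.

By increasing $1/h'$ in the middle of the interval, we can make the passage time any sufficiently large invariant function of $x$. Thus the passage time is arbitrary up to an additive constant. So we can compose the transport with any $\Phi$.
\end{proof}

\begin{lemma}\label{normalize}
Let $(\theta,j)$ be a level datum on $P_t$.
\begin{enumerate}
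\item Given germs of level data over finitely many distinct points of $\Sigma_t$, there is an equivalent datum with these germs.
\item If $\Sigma_t$ is a sphere with at most three cone points, then $(\theta,j)$ is equivalent to every other level datum.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(\theta',j')$ for the prescribed germs in (1), and for the other datum in (2). An isotopy of $\Sigma_t$ lifts horizontally to an equivariant isotopy of $P_t$. We first use this to arrange that $j=j'$ wherever $j'$ is given.

In case (1), work in a chart $D/\Z_r$ centered at one of the points. Both $j$ and $j'$ have holomorphic coordinates in which $\Z_r$ acts linearly, and by the same character. So there is an equivariant orientation-preserving germ that fixes $0$ and carries one structure to the other. Rescaling joins this germ to its derivative. The group of equivariant orientation-preserving linear maps is connected, so the germ is joined to the identity through equivariant germs. Cutting off the generating vector fields gives the required isotopy.

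In case (2), join $j$ to $j'$ by a path $j_s$, for instance by interpolating metrics. We need vector fields $V_s$ with $\mathcal L_{V_s}j_s=-\partial_sj_s$. This is a $\bar\partial$-equation with values in the orbifold tangent bundle. Holomorphic vector fields on the orbifold are those on the underlying sphere that vanish at the $\nu$ cone points. So the obstruction lies in $H^1(\CP^1,\mathcal O(2-\nu))$, which is zero for $\nu\le3$. Hodge theory gives solutions that depend smoothly on $s$.

It remains to match the connection forms. If $\psi$ rotates the fibers by a real function $g$, then $\psi^*\theta=\theta+dg$. By \eqref{gauge}, we must solve $\theta'-\theta=dg-d^cf$, that is,
\[
\bar\partial(g-if)=(\theta'-\theta)^{0,1}.
\]
In case (1), solve this in each chart, average over $\Z_r$, and cut off. In case (2) there is a global solution, because $H^1(\CP^1,\mathcal O)=0$.
\end{proof}

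\section{Critical levels}

We now prove Proposition~\ref{exist}. The main point is that every level datum can be continued to the top of $M$.

\begin{lemma}\label{up}
Let $Y$ be gradient-like, and let $\mathcal D$ be a level datum on a regular level $P_t$. After $Y$ is changed on a compact subset of $\{H>t\}$ that contains no fixed point, there is an adapted complex structure $J$ on a neighborhood of $\{H\ge t\}$ that satisfies $JY=\xi$ and induces $\mathcal D$.
\end{lemma}

\begin{proof}
We use induction on the number of critical values above $t$. Let $c$ be the first of them. Below, $\epsilon>0$ is small, and $Y$ is changed only between the levels $t$ and $c-\epsilon$.

\smallskip
\emph{Case 1: $c<\max H$.} The fixed points at level $c$ are saddles $p_1,\dots,p_r$. Near $p_k$ the flow of $Y$ is
\[
(z_1,z_2)\longmapsto(e^{a_1\tau}z_1,\ e^{a_2\tau}z_2),\qquad a_1>0>a_2 .
\]
It preserves $\varrho=|z_1|^{-a_2}|z_2|^{a_1}$. For small $\epsilon$ and $\delta$, the set
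\[
O_k=\{\,|H-c|\le\epsilon,\ \varrho<\delta\,\}
\]
lies in the part of the chart where this formula holds.

The stable set $\{z_1=0\}$ meets $P_{c-\epsilon}$ in one orbit, which is a point $x_k\in\Sigma_{c-\epsilon}$. The standard structure defines a germ of a level datum over $x_k$. By Lemmas~\ref{steer} and \ref{normalize}(1), we may assume that the transport of $\mathcal D$ has these germs.

Every point of $\{|H-c|\le\epsilon\}$ outside the unstable sets $\{z_2=0\}$ flows backward to $P_{c-\epsilon}$. So Lemma~\ref{data} defines $J$ at all these points.

A backward trajectory that starts in $O_k\setminus\{z_2=0\}$ stays in $O_k$ until it reaches $P_{c-\epsilon}$. After we shrink $\delta$, it arrives where the datum is standard. Both $J$ and the standard structure are invariant under the flow, so they agree on $O_k\setminus\{z_2=0\}$. Hence $J$ extends smoothly across the unstable sets, and it is standard near each $p_k$. It induces a level datum on $P_{c+\epsilon}$, to which the induction hypothesis applies.

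\smallskip
\emph{Case 2: $c=\max H$ is attained at a point.} The standard structure induces a level datum on all of $P_{c-\epsilon}$. By Lemmas~\ref{reduced} and \ref{normalize}(2), it is equivalent to the transport of $\mathcal D$. By Lemma~\ref{steer} we may assume that the two are equal. Then $J$ is standard on $\{c-\epsilon\le H<c\}$, so it extends over the maximum.

\smallskip
\emph{Case 3: $c=\max H$ is attained on a surface $F$.} Here $Y$ need not be changed. Lemma~\ref{data} defines $J$ on $\{t\le H<c\}$. Write $\mathcal D=(\theta,j)$ and work in a chart $D\times\C$ along $F$.

In this chart $Y$ is $a$ times the radial field in $z$, so $j$ lifts to a complex structure on $D$. The form $a(d\tau+i\theta)-dz/z$ is invariant under both flows and vanishes on $Y$ and $\xi$. It is therefore the pullback of a complex one-form $\beta$ on $D$.

Shrink $D$, take a holomorphic coordinate $\zeta$ for $j$, and solve $\bar\partial u=\beta^{0,1}$. Then
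\[
d\log(ze^u)=a(d\tau+i\theta)+(du-\beta)
\]
has type $(1,0)$. So $(\zeta,ze^u)$ are holomorphic coordinates for $J$ where $z\ne0$. They remain smooth coordinates along $z=0$, and hence $J$ extends over $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
First let $G=S^1$. Choose a level datum on a regular level, with the prescribed $j$. Apply Lemma~\ref{up} once to $(\xi,H,Y)$ and once to $(-\xi,-H,-Y)$. The two structures agree near the chosen level, and together they give $J$.

For general $G$, let $K$ be the centralizer of $S^1$, and let $r$ be the order of $K/S^1$. The map $k\mapsto k^r$ is the transfer from $K$ to its central subgroup $S^1$, so it is a homomorphism. Its kernel $\Gamma$ is finite and normal in $G$, and $K/\Gamma$ is a circle. An invariant adapted structure on the orbifold $M/\Gamma$ lifts to one on $M$. So we may replace $(M,G)$ by $(M/\Gamma,G/\Gamma)$.

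The only remaining case is $G=S^1\cup\sigma S^1$, where $\sigma^*H=-H$. Choose the standard charts compatibly with $\sigma$, as Lemma~\ref{normal} allows. Choose the tubular neighborhoods compatibly with $\sigma$ as well, and choose $Y$ with $\sigma_*Y=-Y$.

On the complement of the fixed points in $H^{-1}(0)$, take a level datum that is standard near those points. By averaging $\theta$ and a conformal metric for $j$, we may assume that $\sigma^*\theta=-\theta$ and that $\sigma$ preserves $j$. As in Lemma~\ref{data}, this datum defines a $G$-invariant complex structure on the trajectories that cross level $0$. It is standard on the sets $O_k\setminus\{z_1z_2=0\}$, with $O_k$ as in Case 1 and $\delta$ small. So it extends to $\{|H|\le\epsilon\}$.

Continue this structure upward from level $\epsilon$ by Lemma~\ref{up}, and define it on $\{H\le-\epsilon\}$ by applying $\sigma$. Since $\sigma^2\in S^1$, the result is $G$-invariant.
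\end{proof}

\section{The K\"ahler class}

From now on $J$ is a $G$-invariant adapted complex structure and $Y=-J\xi$. Let $X$ be the underlying complex space of $(M,J)$. It is a normal surface with quotient singularities, and $H^*(X;\R)$ is the de Rham cohomology of $M$. The goal of this section is the following statement.

\begin{proposition}\label{form}
The surface $X$ is projective. The class $[\omega]$ contains a $G$-invariant K\"ahler form for $J$ that equals $\omega$ near every isolated fixed point.
\end{proposition}

The flows of $\xi$ and $Y$ make up a holomorphic $\C^*$-action. Near each fixed point this action is linear in a suitable holomorphic chart. Since $H$ increases strictly along the nonconstant trajectories of $Y$, each of them converges to a fixed point at both ends. By the removable singularity theorem, every orbit map $\C^*\to X$ extends to $\CP^1$. In particular, $X$ contains uncountably many rational curves.

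Along a fixed surface $F$ there is an invariant splitting $TM=TF\oplus N$. It is preserved by $J$, and it is orthogonal for every invariant two-form. Condition (1) of the definition shows that $\omega$ is $J$-positive on $N$. Condition (2) then shows that
\begin{equation}\label{fixedpos}
\omega|_F\ \text{is positive for the complex orientation of }F .
\end{equation}

\begin{lemma}\label{proj}
The surface $X$ is projective, and $H^2(X;\R)$ is spanned by classes of Cartier divisors. The intersection form on it has signature $(1,b_2-1)$.
\end{lemma}

\begin{proof}
The minimal resolution $\tilde X$ contains uncountably many rational curves. A compact surface of algebraic dimension zero has only finitely many curves. One of algebraic dimension one is elliptic, and all its curves lie in fibers. So $\tilde X$ has algebraic dimension two and is therefore projective; see \cite[Chapters IV and VI]{BHPV}. It is uniruled, so $p_g(\tilde X)=0$, and divisors span $H^2(\tilde X;\R)$.

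Quotient singularities are rational, so $X$ is projective by Artin's contraction theorem \cite[Theorem 2.3]{Ar}. They are also $\Q$-factorial, and their links are rational homology spheres. Hence pullback identifies $H^2(X;\R)$ with the orthogonal complement of the exceptional curves, and this complement is spanned by pullbacks of Cartier divisors. The last assertion is the Hodge index theorem.
\end{proof}

\begin{lemma}\label{ample}
The class $A=[\omega]$ is a positive real combination of ample classes.
\end{lemma}

\begin{proof}
We use the Nakai--Moishezon criterion for real classes, due to Campana and Peternell \cite[Theorem 2.3.18]{La}. On a projective surface, it requires that $A^2>0$ and that $A\cdot Z>0$ for every irreducible curve $Z$. The first inequality holds because $J$ induces the symplectic orientation.

Suppose that $Z$ is $\C^*$-invariant. If it is a fixed surface, then $A\cdot Z>0$ by \eqref{fixedpos}. Otherwise it is the closure of an orbit. Then $A\cdot Z$ is a positive multiple of
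\[
\int_{-\infty}^{\infty}\omega(Y,\xi)\,d\tau=\int_{-\infty}^{\infty}dH(Y)\,d\tau>0 .
\]

Let $\mathcal P$ be the component of $\{B\in H^2(X;\R):B^2>0\}$ that contains the ample classes. An irreducible curve with nonnegative square defines a nonzero element of $\overline{\mathcal P}$. By Lemma~\ref{proj}, every element of $\mathcal P$ pairs positively with every nonzero element of $\overline{\mathcal P}$.

There are uncountably many orbit closures and only countably many integral homology classes. So two distinct orbit closures $Z_0$ and $Z_1$ are homologous, and $Z_0^2=Z_0\cdot Z_1\ge0$. We know that $A\in\pm\mathcal P$ and $A\cdot Z_0>0$. Therefore $A\in\mathcal P$.

Finally, a curve $Z$ that is not invariant is homologous to a distinct translate of itself. So $Z^2\ge0$, and hence $A\cdot Z>0$.
\end{proof}

The next lemma is standard (compare \cite{B}). We include the argument because the singular set of $M$ need not be finite.

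\begin{lemma}\label{orbi}
Every ample class on $X$ contains a K\"ahler form on the orbifold $(M,J)$.
\end{lemma}

\begin{proof}
After scaling, the class is induced by an embedding $X\subset\CP^N$. Let $\eta$ be the pullback of the Fubini--Study form to $M$. It is smooth and semipositive. In each chart, its kernel is the kernel of the differential of the map to $\CP^N$.

Cover $M$ by finitely many holomorphic charts $z^\alpha$ in which the structure groups act unitarily. Take a subordinate partition of unity $\chi_\alpha$ made of restrictions of smooth functions on $\CP^N$, and put $\varphi=\sum\chi_\alpha|z^\alpha|^2$.

Both $d\chi_\alpha$ and $dd^c\chi_\alpha$ vanish on $\ker\eta$. So on $\ker\eta$ we have $dd^c\varphi=\sum\chi_\alpha\,dd^c|z^\alpha|^2>0$. By compactness, $\eta+\epsilon\,dd^c\varphi$ is positive for small $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{form}]
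By the three lemmas, $X$ is projective and $[\omega]$ contains a K\"ahler form $\kappa$. By averaging, we may assume that $\kappa$ is $G$-invariant.

Let $p$ be an isolated fixed point, and take a holomorphic chart in which the extension of $G_p$ acts unitarily. Both $\omega$ and $\kappa$ are K\"ahler near $p$, so $\omega-\kappa=dd^ch$ there for an invariant function $h$. After subtracting its first-order Taylor polynomial, we have $h=O(|z|^2)$ and $dh=O(|z|)$.

Fix a smooth $\beta:\R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\chi=\beta(-L^{-1}\log|z|)$. The first and second derivatives of $\chi$ are $O(L^{-1}|z|^{-1})$ and $O(L^{-1}|z|^{-2})$. Hence
\[
\kappa+dd^c(\chi h)=(1-\chi)\kappa+\chi\omega+O(1/L).
\]
For large $L$ this form is K\"ahler. It equals $\omega$ near $p$, and equals $\kappa$ outside a small ball. We make this change equivariantly at all the isolated fixed points.
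\end{proof}

\section{Compatibility}

Let $\omega'$ be the form given by Proposition~\ref{form}. We would like to apply Moser's method to the segment from $\omega$ to $\omega'$, but the forms on it may be degenerate. We remove this difficulty by first matching the moment maps.

Write $\omega'=\omega+d\gamma$, where $\gamma$ is $G$-invariant. Then $H'=H+\gamma(\xi)$ is a moment map for $\omega'$. It equals $H$ on the fixed set, and therefore on a neighborhood of each isolated fixed point. Away from the fixed set,
\[
dH'(Y)=\omega'(Y,JY)>0 .
\]

\begin{lemma}\label{match}
There is a $G$-equivariant diffeomorphism $\phi$ of $M$, homotopic to the identity, that preserves each trajectory of $Y$ and satisfies $H'\circ\phi=H$. It is the identity on the fixed set and near every isolated fixed point.
\end{lemma}

\begin{proof}
Let $\Theta_s$ be the flow of $Y$. Along a nonconstant trajectory, $H$ and $H'$ increase strictly and have the same limits at both ends. So for each non-fixed $x$ there is a unique $s(x)$ with
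\[
H'(\Theta_{s(x)}x)=H(x).
\]
The function $s$ is smooth by the implicit function theorem, and it vanishes near the isolated fixed points.

Along a fixed surface $F$, take a chart in which $\Theta_s(\zeta,z)=(\zeta,e^{as}z)$. The functions $H-H(F)$ and $H'-H(F)$ are invariant under rotations of $z$, and they vanish on $F$ with nondegenerate normal Hessians. So they equal $|z|^2h$ and $|z|^2h'$, where $h$ and $h'$ are smooth and have the sign of $a$ near $F$. The equation for $s$ becomes
\[
e^{2as}\,h'(\zeta,e^{as}z)=h(\zeta,z).
\]
At $z=0$ this has a unique solution, and the $s$-derivative of the left side is nonzero. Thus $s$ extends smoothly over $F$.

Put $\phi(x)=\Theta_{s(x)}x$. Exchanging $H$ and $H'$ gives a smooth inverse, and scaling $s$ gives a homotopy to the identity. Each $g\in G$ multiplies $H$, $H'$ and $Y$ by one and the same sign. So $\phi$ is equivariant, by the uniqueness of $s$.
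\end{proof}

\begin{proof}[Proof of Proposition~\ref{straighten}]
Put $\omega_1=\phi^*\omega'$ and $\omega_\lambda=(1-\lambda)\omega+\lambda\omega_1$ for $0\le\lambda\le1$. These forms are closed, $G$-invariant and cohomologous, and they all satisfy $\iota_\xi\omega_\lambda=-dH$. The forms $\omega$ and $\omega_1$ induce the same orientation. We claim that every $\omega_\lambda$ is nondegenerate.

At a non-fixed point, complete $Y,\xi$ to a positively oriented basis by vectors $v_1,v_2\in\ker dH$. Then $\omega_\lambda(\xi,v_k)=0$, so
\[
\omega_\lambda^2(Y,\xi,v_1,v_2)=2\,dH(Y)\,\omega_\lambda(v_1,v_2).
\]
This is affine in $\lambda$ and positive for $\lambda=0$ and $\lambda=1$. Hence it is positive for all $\lambda\in[0,1]$.

Near an isolated fixed point, $\omega_\lambda=\omega$.

Along a fixed surface $F$, the splitting $TF\oplus N$ is $\omega_\lambda$-orthogonal. On $N$ the form $\omega_\lambda$ is determined by the Hessian of $H$ and the linearized action, so it does not depend on $\lambda$. On $TF$ both $\omega$ and $\omega_1$ are positive, by \eqref{fixedpos} and because $\phi|_F$ is the identity. This proves the claim.

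Choose a $G$-invariant one-form $\alpha$ with $d\alpha=\omega_1-\omega$. Integrate the invariant vector fields $V_\lambda$ defined by $\iota_{V_\lambda}\omega_\lambda=-\alpha$. This gives a $G$-equivariant diffeomorphism $m$ with $m^*\omega_1=\omega$. Then $\Psi=\phi\circ m$ satisfies $\Psi^*\omega'=\omega$, so $\Psi^*J$ is compatible with $\omega$.

The functions $\Psi^*H'$ and $H$ are moment maps for $\omega$ with the same minimum, so they are equal. Therefore $\Psi$ identifies the K\"ahler quotient at a regular value $t$ with $\{H'=t\}/S^1$. The trajectories that meet $\{H'=t\}$ are exactly those that meet $P_t$. Both quotients are thus the same space of $\C^*$-orbits, with the complex structure induced by $J$.
\end{proof}

\end{document}
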